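\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,hyperref}

\title{Uglov polynomials, star-shaped contours, and monomial matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\core}{\operatorname{core}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\spec}[2]{\langle #1\rangle_{#2}}

\begin{document}
\maketitle

\begin{abstract}
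We prove the conjecture of Mishnyakov and Myakutin that the $\beta$-deformed matrix model with potential $x^r/r$ is superintegrable: the average of every Uglov polynomial is an explicit product over the boxes of a Young diagram. We also solve the model in the ranks that the conjecture excludes, where the partition function vanishes and a rectangular $r$-core takes the place of the empty partition. Both results follow from a product formula for a Selberg integral over a star-shaped contour with two Uglov polynomials inserted, valid for every rank and every pair of $r$-cores. The proof combines the Cauchy identity and evaluation formulas for Macdonald polynomials with a limit in which $q$ tends to a root of unity.
\end{abstract}
{\small\tableofcontents\par}

\section{Introduction}

\subsection{Matrix models with monomial potential}

A matrix model is called superintegrable if the averages of a distinguished basis of symmetric functions are given by closed product formulas. The classical example is the Selberg integral, for which Kadell computed the averages of Jack polynomials \cite{Kad}. Kaneko and Macdonald found the $q$-analogue \cite{Kan,Mac}. Alba, Fateev, Litvinov and Tarnopolsky evaluated a Selberg integral containing two Jack polynomials \cite{AFLT}, and Albion, Rains and Warnaar extended this to Macdonald polynomials \cite{ARW}. See \cite{FW} for the history and \cite{BKS,LWYZ} for the matrix model point of view.

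The potential $x^r/r$ with $r>2$ lies outside this classical family, and the model depends on a choice of contour. C\'ordova, Heidenreich, Popolitov and Shakirov showed that averages of Schur functions factorize when all eigenvalues run over the same star-shaped contour \cite{CHPS}. Their work was continued in three directions: ranks with vanishing partition function \cite{BP}, bilinear averages \cite{CMPT}, and eigenvalues on different contours \cite{Pop}. These papers concern the determinantal case $\beta=1$. The lack of a $\beta$-deformation with factorized averages is pointed out in \cite{BP}.

Mishnyakov and Myakutin proposed such a deformation \cite{MM}. It uses a measure introduced by Kimura for instanton counting on orbifolds \cite{Kim}, and it replaces Schur functions by Uglov polynomials \cite{Ug}. They conjectured a formula for all averages in this model. In this paper we prove their conjecture. We then go beyond it by removing the restriction on the rank, passing to a weight of Selberg type, and inserting a second Uglov polynomial.

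\subsection{Averages of Uglov polynomials}

Fix integers $r\geq 2$, $N\geq 1$ and $1\leq a\leq r$, and let $\omega=e^{2\pi i/r}$. All congruences are modulo $r$. Fix real parameters $\beta\geq 1$ and $u>-1/r$, and put
$$
\gamma=\frac{\beta-1}{r},\qquad \alpha=u+\frac{a}{r}>0 .
$$
For $0<R\leq\infty$, the star-shaped contour $C_a(R)$ is the following combination of segments:
$$
C_a(R)=\sum_{j=0}^{r-1}\omega^{-ja}\,[0,\omega^jR].
$$
The function $x^r$ is real and nonnegative on it. The interaction between eigenvalues is
$$
\Delta_\beta(x)=\prod_{1\leq i<j\leq N}(x_i-x_j)^2\,|x_i^r-x_j^r|^{2\gamma}.
$$

The Uglov polynomial $U_\lambda$ is the limit of the Macdonald polynomial $P_\lambda(q,t)$ along
\begin{equation}\label{limit}
q=\omega e^{-\epsilon/r},\qquad t=\omega e^{-\beta\epsilon/r},\qquad \epsilon\to 0^+ .
\end{equation}
For $\beta=1$ it is the Schur function $s_\lambda$. The integrals of interest are
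$$
Z(\lambda)=\frac{1}{N!}\int_{C_a(\infty)^N}U_\lambda(x)\,\Delta_\beta(x)\prod_{i=1}^N(x_i^r)^u e^{-x_i^r/r}\,dx_i .
$$
Write $U_\lambda\{\delta_{k,r}\}$ for the value of $U_\lambda$ at the power sums $p_k=\delta_{k,r}$.

\begin{conj}[\cite{MM}]\label{MMconj}
Let $u=0$, and let $N\equiv 0$ or $N\equiv a$. For every partition $\lambda$,
$$
\frac{Z(\lambda)}{Z(\emptyset)}=\frac{U_\lambda\{\delta_{k,r}\}}{\beta^{|\lambda|/r}}
\prod_{\substack{(i,j)\in\lambda\\ N+j-i\equiv 0}}\bigl(\beta(N-i+1)+j-1\bigr)
\prod_{\substack{(i,j)\in\lambda\\ N+j-i\equiv a}}\bigl(\beta(N-i)+j\bigr).
$$
\end{conj}

In \cite{MM} the boxes are selected by brackets $[[\,\cdot\,]]$ which test the residue of each linear factor. We have written out these tests, with $\beta$ counted as $1$ modulo $r$ in accordance with \eqref{limit}.

To treat every rank, let $\bar N\in\{0,\ldots,r-1\}$ be the remainder of $N$ modulo $r$ and define the rectangular partition
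\begin{equation}\label{rect}
\rho=\begin{cases}
\bigl((a-\bar N)^{\bar N}\bigr) & \bar N\leq a,\\
\bigl((r-\bar N)^{\bar N-a}\bigr) & \bar N>a.
\end{cases}
\end{equation}
It is empty exactly when $N\equiv0$ or $N\equiv a$. Let $h(\square)$ denote the hook length of a box, and set
$$
H_\lambda=\prod_{\substack{\square\in\lambda\\ h(\square)\equiv 0}}\bigl(\arm(\square)+\beta\leg(\square)+\beta\bigr).
$$
The $r$-core $\core(\lambda)$ and the $r$-sign $\sgn_r(\lambda)$ are recalled in section \ref{sec:part}.

\begin{thm}\label{monthm}
We have $Z(\lambda)\neq0$ if and only if $\core(\lambda)=\rho$ and $\ell(\lambda)\leq N$. Whenever $\core(\lambda)=\rho$,
\begin{multline*}
\frac{Z(\lambda)}{Z(\rho)}=\frac{\sgn_r(\lambda)}{H_\lambda}
\prod_{\substack{(i,j)\in\lambda/\rho\\ N+j-i\equiv 0}}\bigl(\beta(N-i+1)+j-1\bigr)\\
\times\prod_{\substack{(i,j)\in\lambda/\rho\\ N+j-i\equiv a}}\bigl(\beta(N-i)+j+ru\bigr).
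\end{multline*}
\end{thm}

The normalization $Z(\rho)$ is a product of gamma functions, given in Proposition \ref{Zprop}.

\begin{cor}\label{MMcor}
Conjecture \ref{MMconj} holds.
\end{cor}

\subsection{An integral with two Uglov polynomials}

Theorem \ref{monthm} is a confluent case of our main formula. Take one more parameter $v>-1$ and put
$$
M=N-1+\frac{rv+1}{\beta}.
$$
Let $U_\mu^\sharp(x)$ be the symmetric polynomial in $x_1,\ldots,x_N$ obtained from $U_\mu$ by the substitution
\begin{equation}\label{shift}
p_k\longmapsto
\begin{cases}
x_1^k+\cdots+x_N^k+M-N & k\equiv 0,\\
x_1^k+\cdots+x_N^k & k\not\equiv 0.
\end{cases}
\end{equation}
Define
$$
I(\lambda,\mu)=\frac{1}{N!}\int_{C_a(1)^N}U_\lambda(x)\,U^\sharp_\mu(x)\,\Delta_\beta(x)\prod_{i=1}^N(x_i^r)^u(1-x_i^r)^v\,dx_i .
$$
The answer involves the polynomial
$$
D_\lambda(y)=\prod_{\substack{(i,j)\in\lambda\\ N+j-i\equiv0}}\frac{\beta(y-i+1)+j-1}{r}
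\prod_{\substack{\square\in\lambda\\ h(\square)\equiv0}}\frac{r}{\arm(\square)+\beta\leg(\square)+\beta}
$$
and, for integers $k$ and $l$, the gamma factors
\begin{align*}
f(k,l)&=\Gamma\left(\alpha+l\gamma+\ceil{\tfrac{k+l+1-a}{r}}\right),\\
g(k,l)&=\Gamma\left(\alpha+v+(l-1)\gamma+\ceil{\tfrac{k+l+1-a}{r}}\right).
\end{align*}
It also involves a number $\sgn(\lambda,\mu)\in\{0,1,-1\}$, given in Definition \ref{signdef}. This number is nonzero exactly when the $r$-cores of $\lambda$ and $\mu$ correspond under the reflection $c\mapsto a-1-c$ of the residues modulo $r$.

\begin{thm}\label{mainthm}
Let $\lambda$ and $\mu$ be partitions with $\ell(\lambda)\leq N$, and let $m\geq\ell(\mu)$. Then
\begin{multline}\label{mainformula}
I(\lambda,\mu)=\sgn(\lambda,\mu)\,D_\lambda(N)\,D_\mu(M)
\prod_{i=1}^N\frac{\Gamma\bigl(i\gamma+\ceil{i/r}\bigr)\,\Gamma\bigl(v+(i-1)\gamma+\ceil{i/r}\bigr)}{\Gamma(\gamma+1)}\\
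\times\prod_{i=1}^N\left(\frac{f(\lambda_i,N-i)}{g(\lambda_i,2N-m-i)}
\prod_{j=1}^m\frac{g(\lambda_i+\mu_j,2N-i-j)}{g(\lambda_i+\mu_j,2N-i-j+1)}\right).
\end{multline}
\end{thm}

The right side is read as a meromorphic function of the parameters. The factors with $\mu_j=0$ telescope, so it does not depend on $m$.

Formula \eqref{mainformula} is an analogue of the integral of \cite{AFLT} for star-shaped contours. The cases $\lambda=\mu=\emptyset$ and $\mu=\emptyset$ are analogues of the integrals of Selberg and Kadell. For $v=\gamma$ the shift in \eqref{shift} disappears, and we obtain the integral of a plain product $U_\lambda U_\mu$. For $\beta=1$ the theorem evaluates correlators of two Schur functions. A formula for such correlators was conjectured in \cite{CHPS}; we have not compared the two expressions factor by factor.

\begin{rem}
We assume $\beta\geq1$ only to make convergence evident. The integrals over the individual segments converge absolutely in the usual domain of the Selberg integral, which for real parameters is
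$$
\gamma>-\min\left\{\frac1N,\ \frac{u+1/r}{N-1},\ \frac{v+1}{N-1}\right\}.
$$
The last entry is omitted for $Z(\lambda)$. All our formulas extend to this domain and its complexification as identities of meromorphic functions.
\end{rem}

\subsection{Ingredients in the proof}

That the limit \eqref{limit} should govern the model is the guiding idea of \cite{MM}. The same limit has been applied to instanton counting and conformal blocks in \cite{Kim,BBT,IOY}. We take it inside an exact $q$-Selberg evaluation, in three steps.

First, for integer $\beta$ the $q$-Selberg integral depends only on the one-variable moments of its weight. These moments are rational functions of $q$, so they make sense near a root of unity. We show that, after one rescaling, they converge to the moments of $C_a(1)$. This is how the star-shaped contour appears.

Second, the Cauchy identity and the evaluation symmetry of Macdonald polynomials express the $q$-integral of two Macdonald polynomials as a finite product. This step is known: the method is Warnaar's \cite{War}, and the identity is a version of one in \cite{ARW}. At a root of unity many factors of the product vanish. We show that the total order of vanishing is a sum of squares which compares the two $r$-cores. When the order is zero, all the remaining roots of unity cancel except for a sign.

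Third, the quotient of $I(\lambda,\mu)$ by the ordinary Selberg integral is a rational function of $\gamma$ and $v$. The integer cases therefore determine it.

\subsection{Examples}

\begin{ex}
Let $r=3$, $a=1$, $N=2$ and $u=0$. This rank is not covered by Conjecture \ref{MMconj}, since $Z(\emptyset)=0$. Here $\rho=(1)$. The partition $\lambda=(2,2)$ has core $\rho$, sign $-1$ and $H_\lambda=2\beta+1$. Theorem \ref{monthm} gives
$$
\frac{Z((2,2))}{Z((1))}=-\frac{(2\beta+1)\cdot 1}{2\beta+1}=-1 .
$$
\end{ex}

\begin{ex}
Let $r=2$, $a=1$, $N=1$, $\lambda=\emptyset$ and $\mu=(2)$. We have $U_{(2)}=(p_1^2+\beta p_2)/(1+\beta)$, so $U_{(2)}^\sharp=x^2+(v-\gamma)/(1+\gamma)$. Euler's beta integral gives
$$
\frac{I(\emptyset,(2))}{I(\emptyset,\emptyset)}=\frac{\alpha}{\alpha+v+1}+\frac{v-\gamma}{1+\gamma}
=\frac{v+1}{\gamma+1}\cdot\frac{\alpha+v-\gamma}{\alpha+v+1}.
$$
In \eqref{mainformula}, the first factor is $D_{(2)}(M)$ and the second comes from the factors $g$.
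\end{ex}

\subsection{Other roots of unity}

Mishnyakov and Myakutin also consider the limit $q\to\omega$, $t\to\omega^s$ of Macdonald polynomials. They use $s=0$ and $s=1$ and ask about other values. For $2\leq s\leq r-1$ the limit does not exist in general. Indeed, put $n=r+1-s$. By \cite[VI, (2.8), (4.9)]{Mac}, the coefficient of the monomial symmetric function $m_{(n-1,1)}$ in $P_{(n)}$ is
$$
\frac{(1-q^n)(1-t)}{(1-q)(1-q^{n-1}t)},
$$
and the only factor tending to zero is $1-q^{n-1}t$.

\section{Partitions, cores, and Uglov polynomials}\label{sec:part}

\subsection{Residue words}

We identify a partition $\lambda$ with the set of boxes $(i,j)$ such that $1\leq j\leq\lambda_i$. Its length is $\ell(\lambda)$, and $n(\lambda)=\sum_i(i-1)\lambda_i$. The box $\square=(i,j)$ has content $j-i$, arm $\lambda_i-j$, leg $\lambda'_j-i$ and hook length $h(\square)=\arm(\square)+\leg(\square)+1$.

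Suppose that two words in the alphabet $\Z/r\Z$ are rearrangements of each other. There is a unique permutation which carries one to the other and keeps equal letters in their original order. We call its sign the \emph{relative sign} of the two words. This permutation is a product of exchanges of adjacent unequal letters, and each such exchange reverses the relative sign.

The \emph{residue word} of a partition with at most $N$ parts is
$$
(\lambda_1+N-1,\ \lambda_2+N-2,\ \ldots,\ \lambda_N)\pmod r .
$$
The $r$-core of $\lambda$ is what remains after removing as many ribbons of size $r$ as possible. We use the following standard facts, see \cite[section 2.7]{JK}. Write $|\lambda|=|\core(\lambda)|+rw$.
\begin{itemize}
\item[(C1)] Two partitions with at most $N$ parts have the same core if and only if their residue words are rearrangements of each other.
\item[(C2)] Exactly $w$ hook lengths of $\lambda$ are divisible by $r$. The skew shape $\lambda/\core(\lambda)$ has exactly $w$ boxes of each content modulo $r$.
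\item[(C3)] Let $\sgn_r(\lambda)$ be the product of $(-1)^{(\text{number of rows})-1}$ over the removed ribbons. If $\ell(\lambda)\leq N$, it is the relative sign of the residue words of $\lambda$ and $\core(\lambda)$.
\item[(C4)] If $\core(\lambda)=\emptyset$, then $s_\lambda\{\delta_{k,r}\}=\sgn_r(\lambda)\prod_{h(\square)\equiv0}h(\square)^{-1}$.
\end{itemize}
The last statement is the hook formula for the character $\chi^\lambda$ on the class $(r^w)$.

\begin{defn}\label{signdef}
Let $\ell(\lambda)\leq N$ and choose $L\geq\max(N,\ell(\mu))$. Consider the two words of length $L$ whose $j$th letters are
$$
\mu_j+N-j\qquad\text{and}\qquad
\begin{cases}
a-1-(\lambda_j+N-j) & j\leq N,\\
N-j & j>N,
\end{cases}
$$
taken modulo $r$. If they are rearrangements of each other, $\sgn(\lambda,\mu)$ is their relative sign. Otherwise $\sgn(\lambda,\mu)=0$.
\end{defn}

Increasing $L$ appends the same letters to both words, so the choice of $L$ does not matter.

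\begin{lem}\label{rectlem}
Let $\ell(\lambda)\leq N$. Then $\sgn(\lambda,\emptyset)\neq0$ if and only if $\core(\lambda)=\rho$. In that case $\sgn(\lambda,\emptyset)=\sgn_r(\lambda)\sgn(\rho,\emptyset)$.
\end{lem}
\begin{proof}
Take $L=N$. Then $\sgn(\lambda,\emptyset)\neq 0$ means that the residue word of $\lambda$ is a rearrangement of $(a-1,a-2,\ldots,a-N)$. We check that $\rho$ has this property. Write $N=rn+\bar N$. If $\bar N\leq a$, the numbers $\rho_i+N-i$ are
$$
0,1,\ldots,rn-1\qquad\text{and}\qquad rn+a-\bar N,\ldots,rn+a-1 .
$$
If $\bar N>a$, they are
$$
0,1,\ldots,rn+a-1\qquad\text{and}\qquad rn+r+a-\bar N,\ldots,rn+r-1 .
$$
In both cases we get $n$ copies of every residue together with $a-1,\ldots,a-\bar N$, as required. All hook lengths of $\rho$ are less than $r$, so $\rho$ is a core. The first claim now follows from (C1). The second follows from (C3), since relative signs are multiplicative and are unchanged by the relabeling $c\mapsto a-1-c$ of the alphabet.
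\end{proof}

\subsection{Cauchy identity and evaluations}

Write $(z)_n=\prod_{k=0}^{n-1}(1-q^kz)$. For $\ell(\lambda)\leq n$, let
$$
\spec{\lambda}{n}=(q^{\lambda_1}t^{n-1},\ q^{\lambda_2}t^{n-2},\ \ldots,\ q^{\lambda_n}).
$$
Let $Q_\nu$ be the basis dual to $P_\nu$; each $Q_\nu$ is a scalar multiple of $P_\nu$. We need the following identities from \cite[VI, (4.13), (6.6), (6.17)]{Mac}:
\begin{align}
\sum_\nu A^{|\nu|}P_\nu(x)Q_\nu(y)&=\prod_{i,j}\frac{(tAx_iy_j)_\infty}{(Ax_iy_j)_\infty},\label{cauchy}\\
P_\nu(\spec{\emptyset}{n})\,P_\lambda(\spec{\nu}{n})&=P_\lambda(\spec{\emptyset}{n})\,P_\nu(\spec{\lambda}{n}),\label{duality}\\
P_\lambda\Big|_{p_k=\frac{1-z^k}{1-t^k}}&=\prod_{\square=(i,j)\in\lambda}\frac{t^{i-1}-q^{j-1}z}{1-q^{\arm(\square)}t^{\leg(\square)+1}}.\label{evaluation}
\end{align}
When $t=q^\beta$ for a positive integer $\beta$, put
$$
c_n=\prod_{1\leq i<j\leq n}(t^{j-i})_\beta=\prod_{i=1}^n\frac{(q)_{i\beta-1}}{(q)_{\beta-1}} .
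$$
With $X=\spec{\lambda}{n}$, the principal specialization \cite[VI, (6.11), (6.11$'$)]{Mac} then takes the two forms
\begin{equation}\label{principal}
t^{-n(\lambda)}P_\lambda(\spec{\emptyset}{n})
=\frac{1}{c_n}\prod_{1\leq i<j\leq n}(X_i/X_j)_\beta
=\prod_{\square=(i,j)\in\lambda}\frac{1-q^{j-1}t^{n-i+1}}{1-q^{\arm(\square)}t^{\leg(\square)+1}} .
\end{equation}

\subsection{Uglov polynomials}

The existence of the limit \eqref{limit} is due to Uglov \cite{Ug}. We recall the reason, because we need to know how the limit depends on $\beta$. The $P_\lambda$ arise from the monomial symmetric functions, taken in lexicographic order, by Gram--Schmidt orthogonalization for the form
$$
\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\prod_i\frac{1-q^{\lambda_i}}{1-t^{\lambda_i}} .
$$
Along \eqref{limit}, the factor $(1-q^k)/(1-t^k)$ tends to $1/\beta$ if $k\equiv0$ and to $1$ otherwise. The limiting form is positive definite for $\beta>0$. Hence $P_\lambda$ converges to the corresponding Gram--Schmidt vector $U_\lambda$. The coefficients of $U_\lambda$ are rational functions of $\beta$ without poles at $\beta>0$.

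\begin{lem}\label{deltalem}
If $\core(\lambda)=\emptyset$, then $U_\lambda\{\delta_{k,r}\}=\sgn_r(\lambda)\beta^{|\lambda|/r}/H_\lambda$. Otherwise $U_\lambda\{\delta_{k,r}\}=0$.
\end{lem}
\begin{proof}
We may assume $r$ divides $|\lambda|$. Put $z=e^{-\beta y\epsilon/r}$ in \eqref{evaluation} and take the limit \eqref{limit}. The left side tends to the value $F(y)$ of $U_\lambda$ at $p_k=y$ for $k\equiv 0$ and $p_k=0$ for $k\not\equiv0$. This is a polynomial in $y$, and its coefficient of $y^{|\lambda|/r}$ is $U_\lambda\{\delta_{k,r}\}$.

On the right side, a factor of the numerator tends to zero when $j\equiv i$. A factor of the denominator has a simple zero when $h(\square)\equiv0$. A nonempty core contains the box $(1,1)$, so in that case (C2) shows that the numerator has more zeros, and $F=0$. If the core is empty, there are $|\lambda|/r$ factors of each kind, and
$$
F(y)=\frac{C_\lambda}{H_\lambda}\prod_{\substack{(i,j)\in\lambda\\ j\equiv i}}\bigl(\beta(y-i+1)+j-1\bigr).
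$$
The constant $C_\lambda$ is built from powers of $\omega$ and does not depend on $\beta$ or $y$. So $U_\lambda\{\delta_{k,r}\}=C_\lambda\beta^{|\lambda|/r}/H_\lambda$. Setting $\beta=1$ and using (C4) gives $C_\lambda=\sgn_r(\lambda)$.
\end{proof}

\section{Integrals over star-shaped contours}

\subsection{Reduction to the unit cube}

Let $\pi$ be the linear map from polynomials in $x_1,\ldots,x_N$ to polynomials in $z_1,\ldots,z_N$ which sends
$$
\prod_i x_i^{a-1+rl_i}\longmapsto\prod_i z_i^{l_i}\qquad(l_i\geq0)
$$
and sends all other monomials to zero.

\begin{lem}\label{cube}
Let $F$ be a polynomial, and let $W$ be a function on $[0,1]^N$ such that $W(z)\prod_i z_i^{1/r-1}$ is integrable. Then
$$
\int_{C_a(1)^N}F(x)\,W(x_1^r,\ldots,x_N^r)\,dx=\int_{[0,1]^N}\pi(F)(z)\,W(z)\prod_iz_i^{a/r-1}\,dz .
$$
\end{lem}
\begin{proof}
It suffices to treat one variable and $F=x^k$. Parametrize the $j$th segment by $x=\omega^jz^{1/r}$. The integral becomes
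$$
\frac1r\sum_{j=0}^{r-1}\omega^{j(k+1-a)}\int_0^1z^{(k+1)/r-1}W(z)\,dz .
$$
The prefactor is $1$ if $k+1\equiv a$ and $0$ otherwise.
\end{proof}

In particular, the moments of our weight are
\begin{equation}\label{moments}
\int_{C_a(1)}x^k(x^r)^u(1-x^r)^v\,dx=
\begin{cases}
\dfrac{\Gamma(\alpha+l)\Gamma(v+1)}{\Gamma(\alpha+l+v+1)} & k=a-1+rl,\\[2mm]
0 & k\not\equiv a-1 .
\end{cases}
\end{equation}

\subsection{Rationality}

Selberg's integral \cite{FW} states that the total mass of the density
$$
\prod_i z_i^{\alpha-1}(1-z_i)^v\prod_{i<j}|z_i-z_j|^{2\gamma}
$$
on $[0,1]^N$ is
$$
S=\prod_{i=1}^N\frac{\Gamma(\alpha+(N-i)\gamma)\,\Gamma(v+1+(i-1)\gamma)\,\Gamma(1+i\gamma)}{\Gamma(\alpha+v+1+(2N-i-1)\gamma)\,\Gamma(1+\gamma)} .
$$
For $\gamma>0$, Kadell \cite{Kad} proved that the average of the Jack polynomial $P^{(1/\gamma)}_\nu$ with respect to this density is
\begin{equation}\label{kadell}
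P_\nu^{(1/\gamma)}(1,\ldots,1)\prod_{(i,j)\in\nu}\frac{\alpha+(N-i)\gamma+j-1}{\alpha+v+(2N-i-1)\gamma+j} .
\end{equation}

\begin{prop}\label{rational}
Fix $\alpha$, $\lambda$ and $\mu$. Each side of \eqref{mainformula}, divided by $S$, is a rational function of $(\gamma,v)$ on the region $\gamma>0$, $v>-1$.
\end{prop}
\begin{proof}
By Lemma \ref{cube}, $N!\,I(\lambda,\mu)/S$ is the Selberg average of
$$
\pi\Bigl(U_\lambda U_\mu^\sharp\prod_{i<j}(x_i-x_j)^2\Bigr).
$$
This is a symmetric polynomial in $z$. Its coefficients in the Jack basis are rational in $(\gamma,v)$, without poles in the region. So \eqref{kadell} gives the claim for the left side.

For the right side, note that shifting the argument of a gamma function by an integer multiplies it by a rational function. Up to such shifts, $g(k,l)$ equals $\Gamma(\alpha+v+(l-1)\gamma)$. For each $i$, the factors $g$ therefore telescope to $1/\Gamma(\alpha+v+(2N-i-1)\gamma)$. This factor and the remaining gamma factors agree with those of $S$ up to integer shifts.
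\end{proof}

\section{A $q$-Selberg identity}\label{sec:q}

In this section $\beta\geq1$ and $M\geq N$ are integers, $q$ and $A$ are indeterminates, and
$$
t=q^\beta,\qquad b=\beta(M-N+1).
$$

\subsection{The moment functional}

Define a linear functional on polynomials in one variable by
$$
\cL(x^k)=\frac{(q)_{b-1}}{(Aq^k)_b}.
$$
For a symmetric polynomial $F$ in $N$ variables, set
$$
J(F)=\frac1{N!}\,\cL^{\otimes N}(F\,\Delta_{q,t}),\qquad
\Delta_{q,t}=\prod_{i<j}\prod_{l=0}^{\beta-1}(x_i-q^lx_j)(x_i-q^{-l}x_j).
$$
If $0<q<1$ and $A=q^s$ with $s>0$, the $q$-beta integral says that
$$
(1-q)\,\cL(x^k)=\int_0^1x^{k+s-1}(qx)_{b-1}\,d_qx .
$$
So $(1-q)^NJ(F)$ is a $q$-Selberg integral. The theorem of Kaneko and Macdonald, see \cite{Kan} and \cite[VI.9, Example 3]{Mac}, states that for $\ell(\lambda)\leq N$
\begin{multline*}
(1-q)^NJ(P_\lambda)=q^{s\beta\binom N2+2\beta^2\binom N3}P_\lambda(\spec{\emptyset}{N})\\
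\times\prod_{i=1}^N\frac{\Gamma_q(i\beta)\,\Gamma_q(b+(i-1)\beta)\,\Gamma_q(s+\lambda_i+(N-i)\beta)}{\Gamma_q(\beta)\,\Gamma_q(s+b+\lambda_i+(2N-i-1)\beta)},
\end{multline*}
where $\Gamma_q(z)=(1-q)^{1-z}(q)_\infty/(q^z)_\infty$.

For $\ell(\lambda)\leq N$ and $\ell(\mu)\leq M$, put
$$
X=\spec{\lambda}{N},\qquad Y=\spec{\mu}{M},\qquad K(\lambda,\mu)=\prod_{i=1}^N\prod_{j=1}^M\frac1{(AX_iY_j)_\beta}.
$$
We have $K(\lambda,\emptyset)=\prod_i1/(AX_i)_{M\beta}$ and $b+(N-1)\beta=M\beta$. The powers of $1-q$ in the Kaneko--Macdonald formula cancel, and it becomes
\begin{equation}\label{KM}
J(P_\lambda)=B\,P_\lambda(\spec{\emptyset}{N})\,K(\lambda,\emptyset),\qquad
B=A^{\beta\binom N2}t^{2\beta\binom N3}(q)_{\beta-1}^N\frac{c_Nc_M}{c_{M-N}} .
\end{equation}
Both sides are rational in $q$ and $A$, so \eqref{KM} holds in $\Q(q,A)$.

\subsection{Inserting a second polynomial}

For $\ell(\mu)\leq M$, define
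$$
P_\mu^\sharp(x)=P_\mu(t^{M-N}x_1,\ldots,t^{M-N}x_N,\ t^{M-N-1},\ldots,t,1).
$$
The next proposition is a form of the Macdonald version of the integral of \cite{AFLT}, see \cite{ARW}. We include the proof, which follows the method of \cite{War}, in order to fix the normalization.

\begin{prop}\label{qAFLT}
For $\ell(\lambda)\leq N$ and $\ell(\mu)\leq M$,
$$
J(P_\lambda P_\mu^\sharp)=A^{\beta\binom N2}\,t^{2\beta\binom N3+n(\lambda)+n(\mu)}\,T,
$$
where
\begin{equation}\label{T1}
T=(q)_{\beta-1}^N\,
\frac{\prod_{1\leq i<j\leq N}(X_i/X_j)_\beta\ \prod_{1\leq i<j\leq M}(Y_i/Y_j)_\beta}
{\prod_{1\leq i<j\leq M-N}(t^{j-i})_\beta\ \prod_{i=1}^N\prod_{j=1}^M(AX_iY_j)_\beta}.
\end{equation}
Equivalently,
\begin{equation}\label{T2}
T=\frac{P_\lambda(\spec{\emptyset}{N})}{t^{n(\lambda)}}\cdot\frac{P_\mu(\spec{\emptyset}{M})}{t^{n(\mu)}}\cdot K(\lambda,\mu)
\prod_{i=1}^N\frac{(q)_{i\beta-1}\,(q)_{(M-N+i)\beta-1}}{(q)_{\beta-1}} .
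\end{equation}
\end{prop}
\begin{proof}
For a symmetric polynomial $F$ with coefficients in $\Q(q)$, consider the power series in $A$
$$
\cE(F)=\sum_{\ell(\nu)\leq N}A^{|\nu|}P_\nu(\spec{\emptyset}{N})\,Q_\nu(\spec{\emptyset}{M})\,F(\spec{\nu}{N}).
$$
By the definition of $P_\mu^\sharp$, we have $P_\mu^\sharp(\spec{\nu}{N})=P_\mu(\spec{\nu}{M})$. Apply \eqref{duality} once in $N$ variables and once in $M$ variables, and then apply \eqref{cauchy}. This gives
\begin{align*}
\cE(P_\lambda P_\mu^\sharp)&=P_\lambda(\spec{\emptyset}{N})P_\mu(\spec{\emptyset}{M})\sum_\nu A^{|\nu|}P_\nu(X)Q_\nu(Y)\\
&=P_\lambda(\spec{\emptyset}{N})P_\mu(\spec{\emptyset}{M})\,K(\lambda,\mu).
\end{align*}
Comparing the case $\mu=\emptyset$ with \eqref{KM}, we see that $J=B\,\cE$ on the basis $P_\lambda$. Hence $J=B\,\cE$ on all symmetric polynomials, and in particular on $P_\lambda P_\mu^\sharp$. Inserting the value of $B$ gives the formula with $T$ in the form \eqref{T2}. The form \eqref{T1} follows from the first equality in \eqref{principal}.
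\end{proof}

\section{Limits at a root of unity}\label{sec:limit}

Throughout this section, $\gamma\geq1$ and $d\geq0$ are integers and
\begin{equation}\label{integral}
\beta=r\gamma+1,\qquad M=N+rd,\qquad v=\beta d+\gamma .
\end{equation}
Then $b=rv+1$, and $M$ agrees with its definition in the introduction. We assume $\ell(\lambda)\leq N$ and $\ell(\mu)\leq M$. We substitute
$$
q=\omega e^{-\epsilon/r},\qquad A=q^{1-a}e^{-\alpha\epsilon}
$$
into Proposition \ref{qAFLT} and let $\epsilon\to0^+$. Since $\beta\equiv1$, the pair $(q,q^\beta)$ follows the path \eqref{limit}.

\subsection{Asymptotics of $q$-factorials}

The elements $1-q^e$ for $e\geq1$ and $1-Aq^k$ for $k\geq0$ are multiplicatively independent in $\Q(q,A)$. We may therefore define a homomorphism $\Phi$ from the group they generate to the positive real numbers by
$$
\Phi(1-q^e)=\begin{cases}e/r& e\equiv0,\\ 1&e\not\equiv0,\end{cases}
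\qquad
\Phi(1-Aq^k)=\begin{cases}\alpha+\frac{k+1-a}{r}& k+1\equiv a,\\ 1&k+1\not\equiv a.\end{cases}
$$
Multiplying consecutive values gives
\begin{equation}\label{Phivalues}
\Phi\bigl((q)_{n-1}\bigr)=\Gamma\bigl(\ceil{n/r}\bigr),\qquad
\Phi\bigl((Aq^k)_n\bigr)=\frac{\Gamma\bigl(\alpha+\ceil{(k+n+1-a)/r}\bigr)}{\Gamma\bigl(\alpha+\ceil{(k+1-a)/r}\bigr)} .
\end{equation}
For an $r$th root of unity $\zeta$, put
$$
\theta(\zeta)=\begin{cases}\epsilon&\zeta=1,\\ 1-\zeta&\zeta\neq1.\end{cases}
$$

\begin{lem}\label{asymp}
Let $z=q^e$ with $e\geq1$ or $z=Aq^k$ with $k\geq0$, and let $\zeta$ be the limit of $z$. For $n\geq0$,
$$
(z)_{rn}\sim(r\epsilon)^n\,\Phi\bigl((z)_{rn}\bigr),\qquad
(z)_{rn+1}\sim(r\epsilon)^n\,\theta(\zeta)\,\Phi\bigl((z)_{rn+1}\bigr).
$$
\end{lem}
\begin{proof}
The definitions give $1-z\sim\theta(\zeta)\Phi(1-z)$. In a block of $r$ consecutive factors, the limit $\zeta$ runs once through all $r$th roots of unity. The product of $\theta$ over these roots is $r\epsilon$.
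\end{proof}

\subsection{Limit of the integral}

\begin{prop}\label{leftlimit}
$\displaystyle\lim_{\epsilon\to0}\epsilon^NJ(P_\lambda P_\mu^\sharp)=I(\lambda,\mu)$.
\end{prop}
\begin{proof}
Since $b=rv+1$, Lemma \ref{asymp} and \eqref{Phivalues} give
$$
\epsilon\,\cL(x^k)\sim\frac{\epsilon}{\theta(\omega^{k+1-a})}\cdot
\frac{\Gamma(v+1)\,\Gamma\bigl(\alpha+\ceil{(k+1-a)/r}\bigr)}{\Gamma\bigl(\alpha+v+\ceil{(k+2-a)/r}\bigr)} .
$$
The first factor equals $1$ if $k\equiv a-1$ and tends to $0$ otherwise. So $\epsilon\,\cL(x^k)$ tends to the moment \eqref{moments}.

It remains to find the limit of the polynomial $P_\lambda P_\mu^\sharp\Delta_{q,t}$, whose degree does not depend on $\epsilon$. We know that $P_\lambda\to U_\lambda$. The $k$th power sum of the arguments of $P_\mu^\sharp$ is
$$
t^{k(M-N)}\sum_ix_i^k+\sum_{j=0}^{M-N-1}t^{jk}.
$$
Since $M-N=rd$, it tends to \eqref{shift}, and so $P_\mu^\sharp\to U_\mu^\sharp$. Finally, in $\Delta_{q,t}$ the index $l=0$ contributes $(x_i-x_j)^2$. The indices $1\leq l\leq r\gamma$ contribute $(x_i^r-x_j^r)^{2\gamma}$ in the limit. The resulting polynomial equals $\Delta_\beta$ on $C_a(1)^N$.
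\end{proof}

\subsection{Limit of the product}

Define two sequences of $r$th roots of unity, each of length $M$, by
$$
\eta_j=\omega^{\mu_j+N-j},\qquad
\xi_j=\begin{cases}\omega^{a-1-(\lambda_j+N-j)}&j\leq N,\\ \omega^{N-j}&j>N.\end{cases}
$$
Their exponents are the two words of Definition \ref{signdef}. The arguments of the $q$-factorials in \eqref{T1} have the limits
$$
X_i/X_j\to\xi_j/\xi_i,\qquad Y_i/Y_j\to\eta_i/\eta_j,\qquad t^{j-i}\to\xi_{N+i}/\xi_{N+j},\qquad AX_iY_j\to\eta_j/\xi_i .
$$
The number of factors $(\,\cdot\,)_\beta$ in the numerator of \eqref{T1}, minus the number in the denominator, is
$$
\binom N2+\binom M2-\binom{M-N}2-NM=-N .
$$
By Lemma \ref{asymp}, each of them carries a factor $(r\epsilon)^\gamma$, and so does $(q)_{\beta-1}$. These factors cancel. Using $\beta\equiv1$, we obtain
\begin{equation}\label{split}
\epsilon^NJ(P_\lambda P_\mu^\sharp)\sim\Theta\cdot\Phi(T),
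\end{equation}
where
\begin{equation}\label{Theta}
\Theta=\epsilon^N\omega^E\,
\frac{\prod_{1\leq i<j\leq N}\theta(\xi_j/\xi_i)\ \prod_{1\leq i<j\leq M}\theta(\eta_i/\eta_j)}
{\prod_{N<i<j\leq M}\theta(\xi_i/\xi_j)\ \prod_{i=1}^N\prod_{j=1}^M\theta(\eta_j/\xi_i)}
\end{equation}
and $E=(1-a)\binom N2+2\binom N3+n(\lambda)+n(\mu)$.

\begin{prop}\label{Thetaprop}
$\displaystyle\lim_{\epsilon\to0}\Theta=\sgn(\lambda,\mu)$.
\end{prop}
\begin{proof}
The quantity $\Theta$ is a constant times a power of $\epsilon$. We first compute this power. For an $r$th root of unity $\zeta$, let $N_\zeta$ be the number of $i\leq N$ with $\xi_i=\zeta$, and let $M_\zeta$ be the number of $j\leq M$ with $\eta_j=\zeta$. Each $\zeta$ occurs exactly $d$ times among $\xi_{N+1},\ldots,\xi_M$. Since $\sum_\zeta N_\zeta=N$ and $\sum_\zeta M_\zeta=N+rd$, the power of $\epsilon$ is
$$
N+\sum_\zeta\left[\binom{N_\zeta}2+\binom{M_\zeta}2-\binom d2-N_\zeta M_\zeta\right]
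=\frac12\sum_\zeta(M_\zeta-N_\zeta-d)^2 .
$$
This is positive unless $\eta$ is a rearrangement of $\xi$. So the proposition holds when $\sgn(\lambda,\mu)=0$.

Now suppose that $\eta$ is a rearrangement of $\xi$. For a sequence of $r$th roots of unity, put
$$
V(\zeta_1,\ldots,\zeta_M)=\prod_{i<j}\zeta_j\,\theta(\zeta_i/\zeta_j).
$$
If $\zeta_i\neq\zeta_j$, the corresponding factor is $\zeta_j-\zeta_i$. So exchanging two adjacent unequal entries reverses the sign of $V$, and $V(\eta)=\sgn(\lambda,\mu)V(\xi)$. In other words,
$$
\prod_{i<j}\theta(\eta_i/\eta_j)=\sgn(\lambda,\mu)\prod_{i<j}\theta(\xi_i/\xi_j)\prod_{j=1}^M(\xi_j/\eta_j)^{j-1}.
$$
Substitute this into \eqref{Theta}. The last product in the denominator of \eqref{Theta} is symmetric in $\eta$, so we may replace $\eta$ by $\xi$ there. All factors $\theta$ now cancel, as follows.
\begin{itemize}
\item The factors with $i=j\leq N$ in the denominator cancel $\epsilon^N$.
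\item A pair $i<j\leq N$ contributes $\theta(\xi_i/\xi_j)\theta(\xi_j/\xi_i)$ to both numerator and denominator.
\item A pair $N<i<j$ contributes $\theta(\xi_i/\xi_j)$ to both.
\item For each $i\leq N$, the products $\prod_{j>N}\theta(\xi_i/\xi_j)$ and $\prod_{j>N}\theta(\xi_j/\xi_i)$ both equal $(r\epsilon)^d$.
\end{itemize}
Therefore
$$
\Theta=\sgn(\lambda,\mu)\,\omega^E\prod_{j=1}^M(\xi_j/\eta_j)^{j-1}.
$$
The exponent of $\omega$ in $\xi_j/\eta_j$ is $a-1-\lambda_j-2(N-j)-\mu_j$ for $j\leq N$, and it is $-\mu_j$ for $j>N$. Since $\sum_{j=1}^N(j-1)(N-j)=\binom N3$, the last product equals $\omega^{-E}$.
\end{proof}

\begin{lem}\label{PhiT}
The number $\Phi(T)$ is the right side of \eqref{mainformula} with the factor $\sgn(\lambda,\mu)$ removed.
\end{lem}
\begin{proof}
We apply $\Phi$ to the factors of \eqref{T2} in turn.

Consider the box product in \eqref{principal} for $n=N$ or $n=M$. The exponent of $q$ in the numerator is $\beta(n-i+1)+j-1$, which is positive and congruent to $N+j-i$. The exponent in the denominator is congruent to $h(\square)$. So the first two factors of \eqref{T2} give $D_\lambda(N)$ and $D_\mu(M)$.

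By \eqref{Phivalues} and \eqref{integral},
\begin{align*}
\Phi\bigl((q)_{i\beta-1}\bigr)&=\Gamma\bigl(i\gamma+\ceil{i/r}\bigr),\\
\Phi\bigl((q)_{(M-N+i)\beta-1}\bigr)&=\Gamma\bigl(v+(i-1)\gamma+\ceil{i/r}\bigr).
\end{align*}
This accounts for the first line of \eqref{mainformula}.

The same two equations give
$$
\Phi\bigl((Aq^kt^l)_\beta\bigr)=\frac{f(k,l+1)}{f(k,l)},\qquad f(k,l+M-N)=g(k,l).
$$
Since $AX_iY_j=Aq^{\lambda_i+\mu_j}t^{N+M-i-j}$, we get
$$
\Phi\bigl(K(\lambda,\mu)\bigr)=\prod_{i=1}^N\prod_{j=1}^M\frac{g(\lambda_i+\mu_j,2N-i-j)}{g(\lambda_i+\mu_j,2N-i-j+1)} .
$$
This is the second line of \eqref{mainformula} for $m=M$, because $g(\lambda_i,2N-M-i)=f(\lambda_i,N-i)$.
\end{proof}

\section{Derivation of the main formulas}

\subsection{The Selberg weight}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $\alpha$, $\lambda$, $\mu$ and $m$. Suppose first that $\gamma\geq1$ and $d\geq0$ are integers, that $N+rd\geq m$, and that $v=(r\gamma+1)d+\gamma$. At such a point all gamma functions in \eqref{mainformula} have positive arguments. Propositions \ref{leftlimit} and \ref{Thetaprop}, together with \eqref{split}, give
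$$
I(\lambda,\mu)=\sgn(\lambda,\mu)\,\Phi(T).
$$
By Lemma \ref{PhiT}, this is \eqref{mainformula}.

These points include infinitely many values of $v$ for each positive integer $\gamma$, so they are Zariski dense in the $(\gamma,v)$-plane. By Proposition \ref{rational}, formula \eqref{mainformula} holds for all $\gamma>0$ and $v>-1$. The case $\gamma=0$ follows by continuity.
\end{proof}

\subsection{The monomial potential}

\begin{prop}\label{Zprop}
Let $\ell(\lambda)\leq N$ and $\kappa=Nu+\gamma N(N-1)+(|\lambda|+N^2)/r$. Then
$$
Z(\lambda)=\sgn(\lambda,\emptyset)\,r^\kappa\,D_\lambda(N)\prod_{i=1}^N\frac{\Gamma\bigl(i\gamma+\ceil{i/r}\bigr)}{\Gamma(\gamma+1)}\,f(\lambda_i,N-i).
$$
\end{prop}
\begin{proof}
Rescale the variables in $I(\lambda,\emptyset)$ by $(rv)^{1/r}$. By homogeneity,
$$
(rv)^\kappa I(\lambda,\emptyset)=\frac1{N!}\int_{C_a((rv)^{1/r})^N}U_\lambda(x)\,\Delta_\beta(x)\prod_i(x_i^r)^u\Bigl(1-\frac{x_i^r}{rv}\Bigr)^vdx_i .
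$$
On the contour we have $0\leq(1-x^r/(rv))^v\leq e^{-x^r/r}$. By dominated convergence, the right side tends to $Z(\lambda)$ as $v\to\infty$.

Now apply Theorem \ref{mainthm} with $m=0$. There is nothing more to prove if $\sgn(\lambda,\emptyset)=0$, so assume otherwise. By Stirling's formula, the factors which depend on $v$ satisfy
$$
\prod_{i=1}^N\frac{\Gamma\bigl(v+(i-1)\gamma+\ceil{i/r}\bigr)}{g(\lambda_i,2N-i)}\sim v^{-\kappa'},
$$
where
$$
\kappa'=N\alpha+\gamma N(N-1)+\sum_{i=1}^N\left(\ceil{\frac{\lambda_i+2N-i+1-a}{r}}-\ceil{\frac ir}\right).
$$
Because $\sgn(\lambda,\emptyset)\neq0$, the numbers $\lambda_i+2N-i+1-a$ are congruent, in some order, to $1,\ldots,N$. So the sum does not change if we remove the ceilings. It then equals $(|\lambda|+N^2-Na)/r$, and hence $\kappa'=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monthm}]
If $\ell(\lambda)>N$, then $U_\lambda(x_1,\ldots,x_N)=0$ and $Z(\lambda)=0$. In this case the product in the theorem also vanishes, because of the box $(N+1,1)$.

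Let $\ell(\lambda)\leq N$. In Proposition \ref{Zprop}, every factor other than the sign is positive. So Lemma \ref{rectlem} shows that $Z(\lambda)\neq0$ if and only if $\core(\lambda)=\rho$.

Assume that $\core(\lambda)=\rho$ and write $|\lambda|=|\rho|+rw$. In the quotient $Z(\lambda)/Z(\rho)$, the signs contribute $\sgn_r(\lambda)$ by Lemma \ref{rectlem}, and the factors $r^\kappa$ contribute $r^w$. By (C2),
$$
\frac{D_\lambda(N)}{D_\rho(N)}=\frac1{H_\lambda}\prod_{\substack{(i,j)\in\lambda/\rho\\ N+j-i\equiv0}}\bigl(\beta(N-i+1)+j-1\bigr).
$$
Finally, each box $(i,j)\in\lambda/\rho$ contributes
$$
\frac{f(j,N-i)}{f(j-1,N-i)}=
\begin{cases}
\bigl(\beta(N-i)+j+ru\bigr)/r& N+j-i\equiv a,\\
1&\text{otherwise}.
\end{cases}
$$
By (C2), the first case occurs for exactly $w$ boxes. So the powers of $r$ cancel, and we obtain the stated formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MMcor}]
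If $N\equiv0$ or $N\equiv a$, then $\rho=\emptyset$. If $\core(\lambda)\neq\emptyset$, both sides of Conjecture \ref{MMconj} vanish, by Theorem \ref{monthm} and Lemma \ref{deltalem}. If $\core(\lambda)=\emptyset$, Lemma \ref{deltalem} gives
$$
\frac{\sgn_r(\lambda)}{H_\lambda}=\frac{U_\lambda\{\delta_{k,r}\}}{\beta^{|\lambda|/r}},
$$
and Theorem \ref{monthm} with $u=0$ is the conjectured formula.
\end{proof}

\end{document}
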